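\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip \noindent {\bf #1 }\nopagebreak}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

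\title[Veech groups with a hyperbolic element]{Veech groups with a hyperbolic element are of the first kind for all but finitely many orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the orbit closure of a translation surface has rank one and degree at most two, or rank two and degree one, then its Veech group has full limit set as soon as it contains a hyperbolic element. The genus and the number of marked points are arbitrary, and the surfaces for which this happens are characterized by a condition on their periods. The proof controls the Galois conjugate periods along a tree in the Teichm\"uller disk.

By the finiteness theorem of Eskin, Filip and Wright, it follows that in each stratum at most finitely many orbit closures are generated by surfaces whose Veech group is cyclic hyperbolic, or non-elementary of the second kind.
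\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} The stabilizer of a translation surface in $\SL(2,\R)$ is a Fuchsian group, called its Veech group. It is not known which groups arise in this way. Two basic questions are recorded in the problem list of Hubert-Masur-Schmidt-Zorich \cite{HMSZ06}. Can a Veech group be a cyclic group generated by a hyperbolic element? Can it be non-elementary and of the second kind?

Hyperbolic elements of a Veech group come from pseudo-Anosov maps. Both questions therefore ask how many further symmetries of a Teichm\"uller disk are forced by the presence of a single pseudo-Anosov map.

\subsection{Background} A {\em translation surface} will be a triple $X=(M,\omega,\Sigma)$, where $M$ is a closed Riemann surface, $\omega\neq 0$ is a holomorphic one-form, and $\Sigma$ is a finite nonempty set containing the zeros of $\omega$. The other points of $\Sigma$ are called {\em marked points}. The {\em Veech group} $\Gamma(X)$ consists of the derivatives of the orientation preserving affine homeomorphisms of $M$ that preserve $\Sigma$.

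A Fuchsian group is of the {\em first kind} if its limit set is the whole circle, and of the {\em second kind} otherwise. A group of the first kind is either a lattice or infinitely generated \cite{Bea83}.

By Eskin-Mirzakhani \cite{EM18} and Eskin-Mirzakhani-Mohammadi \cite{EMM15}, the closure of the $\GL^+(2,\R)$-orbit of $(M,\omega)$ in its stratum is an affine invariant submanifold. Such a manifold $\cN$ has a {\em rank} $r(\cN)$ and a {\em degree} $d(\cN)$, introduced by Wright \cite{Wri14,Wri15} and recalled in Section~\ref{sec:fund}. Their product is at most the genus.

\subsection{Earlier work} McMullen \cite{McM03b} proved that in genus two a Veech group containing a hyperbolic element is of the first kind, and so obtained infinitely generated Veech groups. Lanneau-Nguyen \cite{LN16} extended this to the eigenforms in certain Prym loci of genus three, four and five. Hubert-Schmidt \cite{HS04} obtained groups of the first kind by marking a connection point on a Veech surface.

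These arguments produce a dense set of parabolic directions, and depend on there being few relative periods. When there are many, a periodic direction has many moduli and nothing forces them to be commensurable. In another direction, Hubert-Lanneau-M\"oller \cite{HLM09} showed by an explicit computation that the Veech group of the Arnoux-Yoccoz surface is not cyclic.

\subsection{Statement of results} Let $P_X\subset H^1(M,\R)$ be the plane spanned by the real and imaginary parts of $\omega$. Orthogonality refers to the intersection form unless we say otherwise.

\begin{Theorem}\label{th:main}
Let $\cN$ be an affine invariant submanifold with $r(\cN)\,d(\cN)\leq 2$. Let $X=(M,\omega,\Sigma)$ be a translation surface with $(M,\omega)\in\cN$ and any number of marked points. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma(X)$ contains a hyperbolic element.
\item $\Gamma(X)$ is of the first kind.
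\item After applying an element of $\GL^+(2,\R)$, the periods of $\omega$ on $H_1(M,\Sigma;\Z)$ lie in $K+iK$, where either $K=\Q$, or $K$ is a real quadratic field and the Galois conjugate of $P_X$ is orthogonal to $P_X$.
\end{enumerate}
When these hold, the critical exponent of $\Gamma(X)$ is at least $1/4$.
\end{Theorem}

In particular the limit set of $\Gamma(X)$ is empty, a point, or the circle. The hypothesis covers every locus of eigenforms for real multiplication by a quadratic field that is an affine invariant submanifold of rank one. It also covers every arithmetic affine invariant submanifold of rank two.

Eskin-Filip-Wright \cite[Theorem 1.5]{EFW18} proved that in each stratum all but finitely many affine invariant submanifolds have rank one and degree at most two. Hence both questions above have a negative answer for all but finitely many orbit closures.

\begin{Corollary}\label{cor:finite}
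Each stratum contains affine invariant submanifolds $\cN_1,\dots,\cN_m$ with the following property. If $(M,\omega)$ belongs to the stratum and its orbit closure is not equal to one of the $\cN_j$, then for every $\Sigma$ the group $\Gamma(M,\omega,\Sigma)$ either has no hyperbolic element or is of the first kind.
\end{Corollary}

\begin{Remark}
We do not settle the two questions in full. The theorem says nothing about surfaces whose orbit closure has $rd\geq 3$, and these include the surfaces with dense orbit in a component of a stratum of genus at least three.
\end{Remark}

\subsection{Marked points on Veech surfaces} Let $(M,\omega)$ be a Veech surface with quadratic trace field $K$, normalized so that its relative periods lie in $K+iK$. Call $q\in M$ a {\em $K$-point} if the integral of $\omega$ from a zero to $q$ lies in $K+iK$. A point is {\em periodic} if its orbit under the affine group is finite.

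The orbit of $(M,\omega)$ has rank one and degree two. The orthogonality in (c) holds for the unmarked surface and does not depend on $\Sigma$. Theorem~\ref{th:main} therefore gives

\begin{Corollary}\label{cor:points}
Marking any finite set of $K$-points on $(M,\omega)$ gives a Veech group of the first kind, which is infinitely generated unless all the points are periodic. In particular, any finite set of $K$-points is fixed pointwise by an affine pseudo-Anosov map.
\end{Corollary}

\subsection{The method} The main implication is (c)$\Rightarrow$(b) for quadratic $K$. To each point in the thick part of the Teichm\"uller disk we attach a height, namely the size of the Galois conjugates of its short periods. Up to the Veech group and bounded distance, there are only polynomially many points of height at most $H$. It thus suffices to find, above any interval of the boundary, $T$ separated thick points whose height is at most a small power of $T$.

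Along a typical geodesic the conjugate periods grow exponentially, so these points must be chosen with care. Our main observation (Proposition~\ref{P:comb}) is that the Hodge norm of any one conjugate class can be kept almost constant while branching into many thick points. We apply it at each step to the class that has grown the most.

The idea of playing Galois conjugate periods against the contraction of the conjugate period map appears in McMullen's work \cite{McM03a,McM22}. Finiteness of algebraic integers with bounded conjugates is applied to cylinder areas by Gottlieb Fenves \cite{GF26}, and we apply it to determinants of periods in a similar way.

\section{Preliminary results}\label{sec:fund}

\subsection{Teichm\"uller disks} For $g\in \SL(2,\R)$ we identify the homology and cohomology of $gX$ with those of $X$. The holonomy of a path $c$ on $X$ is $\hol(c)=\int_c\omega\in\C=\R^2$. Saddle connections have their endpoints in $\Sigma$, and $\sys(X)$ is the length of the shortest one.

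Let $\HH$ be the upper half-plane, with the distance $d$ of curvature $-1$. For $z=x+iy\in\HH$ put
$$g_z=\frac1{\sqrt y}\begin{pmatrix}1&-x\\0&y\end{pmatrix},\qquad X_z=g_zX .$$
The M\"obius transformation $g_z$ sends $z$ to $i$. A saddle connection with holonomy $(a,b)$ on $X$ has length $|a-zb|/\sqrt y$ on $X_z$. For fixed $y$, the path $x\mapsto X_{x+iy}$ is a linearly parametrized orbit of the horocycle flow $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Finally,
$$g_wg_z=g_{z*w},\qquad\text{where } z*w=x+yw .$$

The {\em shadow} of $z$ is the interval $[x-y,x+y]$. Two points with disjoint shadows are at distance at least $1$, because
$$\cosh d(z,\tilde z)=1+\frac{|z-\tilde z|^2}{2y\tilde y}\geq 1+\frac{(y+\tilde y)^2}{2y\tilde y}\geq 3.$$
The {\em critical exponent} of a Fuchsian group $\Gamma$ is
$$\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(z,\gamma z)\leq R\}.$$

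We will use the following two theorems, both of which allow marked points.

\begin{Theorem}[Masur \cite{Mas90}]\label{th:masur}
For every translation surface $Y$ there is $c_Y>0$ such that, for all $R>0$, at most $c_YR^2$ saddle connections of $Y$ have length at most $R$.
\end{Theorem}

\begin{Theorem}[Minsky-Weiss {\cite[Theorem 6.3]{MW02}}]\label{th:MW}
There are $\eps,\rho\in(0,1]$, depending only on the genus and on $|\Sigma|$, with the following property. Let $Y$ have unit area and let $J$ be a bounded interval. Suppose that each saddle connection has length at least $\rho$ on $u_sY$ for some $s\in J$. Then $\sys(u_sY)>\eps$ for $s$ in a subset of $J$ of measure at least $|J|/2$.
\end{Theorem}

The letter $\eps$ denotes this constant throughout the paper.

\subsection{Affine invariant submanifolds} An {\em affine invariant submanifold} $\cN$ is a connected, properly immersed submanifold of a stratum which is locally cut out by real linear equations in period coordinates. Its {\em field of definition} is the smallest field over which these equations can be written, and $d(\cN)$ is the degree of this field. The real tangent space of $\cN$ projects to a subspace $E$ of $H^1(M,\R)$. It contains the real and imaginary parts of $\omega$, and its dimension is $2r(\cN)$.

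\begin{Theorem}[Wright \cite{Wri14}, Filip \cite{Fil16}]\label{th:WF}
The field of definition of $\cN$ is a totally real number field. The sum $W$ of the Galois conjugates of $E$ is a flat subbundle of $H^1(M,\R)$ over $\cN$ of dimension $2r(\cN)d(\cN)$. It is defined over $\Q$ and is preserved by the Hodge star operator.
\end{Theorem}

From here to the end of Section~\ref{sec:height} we fix $\cN$ with $r(\cN)d(\cN)=2$, as well as a number of marked points. Let $\cX$ be the space of unit area points of $\cN$ equipped with this number of marked points, and let $\cX_\eps$ be the subset where $\sys\geq\eps$. The set $\cX_\eps$ is compact, by the standard compactness criterion for strata and the properness of the immersion. Orbifold points can be removed by passing to a finite cover, and play no role.

For $Y\in\cX$ define
$$V_Y=W_Y\cap P_Y^\perp .$$
These planes form a continuous bundle over $\cX$. They are preserved by the Hodge star, since $W_Y$ and $P_Y$ are, and $V_{gY}=V_Y$ for all $g\in\SL(2,\R)$.

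\subsection{The Hodge norm} We write $\|v\|_Y^2=\langle v,*v\rangle$ for the Hodge norm. Since $V_Y$ is a plane preserved by $*$, any two vectors $v,\hat v\in V_Y$ that are orthogonal for the Hodge inner product satisfy
\begin{equation}\label{eq:unimod}
\|v\|_Y\,\|\hat v\|_Y=|\langle v,\hat v\rangle| .
\end{equation}
Let $a_t={\rm diag}(e^t,e^{-t})$.

\begin{Theorem}[Forni {\cite[Section 2]{For02}}]\label{th:forni}
For every compact subset of a stratum there is $\beta<1$ such that, for all $Y$ in this subset and all nonzero $v\in P_Y^\perp$,
$$\left|\frac{d}{dt}\Big|_{t=0}\log\|v\|_{a_tY}\right|\leq\beta .$$
\end{Theorem}

\begin{Lemma}\label{L:harm}
Let $Y\in\cX$ and $0\neq v\in V_Y$. Then $h(z)=\|v\|_{Y_z}^{-2}$ is a positive harmonic function on $\HH$. There is $\beta<1$ such that $|y\,\partial_yh|\leq\beta h$ at every point $z=x+iy$ with $Y_z\in\cX_\eps$.
\end{Lemma}

\begin{proof}
The form ${\rm Re}\,\omega-\bar z\,{\rm Im}\,\omega$ is holomorphic on $Y_z$, so the complex structure of $Y_z$ depends holomorphically on $\bar z$. The same is then true of the line $(V_Y\otimes\C)\cap H^{1,0}(Y_z)$. Choose $\hat v\in V_Y$ with $\langle\hat v,v\rangle=1$. The line contains no nonzero real class, so it is spanned by $\xi=\hat v+Fv$, where $F$ is a holomorphic function of $\bar z$. We have
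$$\|{\rm Im}\,\xi\|^2=\langle{\rm Re}\,\xi,{\rm Im}\,\xi\rangle={\rm Im}\,F\qquad\text{and}\qquad {\rm Im}\,\xi=({\rm Im}\,F)\,v.$$
Thus $h={\rm Im}\,F$.

Since $a_tg_{x+iy}=g_{x+iye^{-2t}}$, the derivative in Theorem~\ref{th:forni} at the surface $Y_z$ is equal to $y\,\partial_y\log h$. This gives the second claim.
\end{proof}

Harnack's inequality for $h$ shows that
\begin{equation}\label{eq:harnack}
\|v\|_{Y_{\tilde z}}\leq e^{d(z,\tilde z)/2}\,\|v\|_{Y_z}\qquad (v\in V_Y,\ z,\tilde z\in\HH).
\end{equation}

\section{General branching results}

\subsection{Thick points above prescribed intervals}

\begin{Definition}
A {\em comb} of order $n\geq2$ is a set of $n$ points $x_1+iy,\dots,x_n+iy$ of $\HH$ such that $y\leq\frac12$, $|x_j|\leq\frac12$ for all $j$, and $|x_j-x_k|>2y$ for $j\neq k$.
\end{Definition}

The shadows of the points of a comb are pairwise disjoint and are contained in the shadow $[-1,1]$ of $i$. Let $\cJ_n$ be the partition of $[-\frac12,\frac12)$ into $n$ half-open intervals of length $1/n$. What matters in the next lemma is that the collection $\cJ$ is arbitrary.

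\begin{Lemma}\label{L:thick}
For every unit area translation surface $Y$ there are $\eta>0$ and $n_0$ with the following property. Let $n\geq n_0$, let $\cJ\subset\cJ_n$ consist of $N\geq1$ intervals, and put
$$y=\eta N/n^2 .$$
Then $y\leq 1/n$, and there is a comb $\{x_j+iy\}$ of order $n$ such that each $x_j$ lies in an interval of $\cJ$ and $\sys(Y_{x_j+iy})>\eps$.
\end{Lemma}

\begin{proof}
Take $\eta=\min\{1/16,\ 1/(144c_Y)\}$. Then $y\leq \eta/n$, and we choose $n_0\geq 2$ so that $\sqrt y\leq\sys(Y)/2$ whenever $n\geq n_0$.

Say that a saddle connection {\em spoils} $J\in\cJ$ if its length on $Y_{x+iy}$ is less than $\rho$ for every $x\in J$. Suppose that this happens, and that on $Y$ the saddle connection has holonomy $(a,b)$ and length $\ell$. Since $\rho\leq1$,
\begin{equation}\label{eq:spoil}
|a-xb|<\sqrt y\qquad\text{for all }x\in J .
\end{equation}
It follows that $\ell\leq|a|+|b|\leq\sqrt y+\frac32|b|$. As $\sqrt y\leq \ell/2$, we get $|b|\geq\ell/3$. The inequality in \eqref{eq:spoil} therefore confines $x$ to an interval of length at most $6\sqrt y/\ell$. So this saddle connection spoils at most $R/\ell$ intervals, where $R=6n\sqrt y$, and in particular $\ell\leq R$.

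By Theorem~\ref{th:masur} and partial summation, the sum of $1/\ell$ over the saddle connections with $\ell\leq R$ is at most $2c_YR$. The number of spoiled intervals is thus at most
$$2c_YR^2=72\,c_Y\,\eta N\leq N/2 .$$
Theorem~\ref{th:MW} applies to each of the remaining intervals. Hence the set of $x\in\bigcup\cJ$ with $\sys(Y_{x+iy})>\eps$ has measure at least $N/(4n)$. A maximal subset of it whose points are more than $2y$ apart has at least
$$\frac{N}{4n}\cdot\frac1{4y}=\frac{n}{16\eta}\geq n$$
elements, and any $n$ of them give the comb.
\end{proof}

\subsection{Keeping one class short}

\begin{Proposition}\label{P:comb}
Let $Y\in\cX$ and $0\neq v\in V_Y$. There is $C>0$ such that for every sufficiently large $n$ there is a comb of order $n$, all of whose points $w$ satisfy
$$\sys(Y_w)>\eps,\qquad \|v\|^2_{Y_w}\leq C\log n,\qquad d(i,w)\leq 2\log n+C .$$
\end{Proposition}

\begin{proof}
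By Lemma~\ref{L:harm} and the Herglotz representation theorem, there are $b\geq0$ and a locally finite positive measure $\sigma$ on $\R$ such that
$$h(x+iy)=\|v\|^{-2}_{Y_{x+iy}}=y\left(b+\int_\R\frac{d\sigma(t)}{(x-t)^2+y^2}\right).$$

We first show that $s=\sigma([-\frac12,\frac12))$ is positive. If $s=0$ and $|x|\leq\frac14$, then $(x-t)^2\geq\frac1{16}$ for $\sigma$-almost every $t$. Differentiating under the integral gives
$$y\,\partial_yh\geq(1-32y^2)\,h .$$
On the other hand, Lemma~\ref{L:thick}, applied to the single interval of $\cJ_n$ that contains $0$, provides points with $|x|\leq\frac14$, with $y$ arbitrarily small, and with $Y_{x+iy}\in\cX_\eps$. This contradicts the second claim of Lemma~\ref{L:harm}.

Now let $m_1\geq\dots\geq m_n$ be the masses that $\sigma$ gives to the intervals of $\cJ_n$. Their sum is $s$, and $\sum_{N=1}^n1/N\leq1+\log n$. So there is an index $N$ with
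$$Nm_N\geq\frac{s}{1+\log n}.$$
Apply Lemma~\ref{L:thick} to the $N$ heaviest intervals, and let $w=x+iy$ be a point of the resulting comb. The interval containing $x$ has length $1/n$ and mass at least $m_N$, and $y\leq1/n$. Therefore
$$h(w)\geq\frac{y\,m_N}{2/n^2}=\frac{\eta Nm_N}2\geq\frac{\eta s}{2(1+\log n)},$$
which is the required bound on the norm. Finally $d(i,w)\leq1+\log(1/y)$ and $y\geq\eta/n^2$.
\end{proof}

The constants in Proposition~\ref{P:comb} depend on $Y$ and $v$. Compactness removes this dependence.

\begin{Corollary}\label{C:uniform}
For every $\kappa>0$ there is a finite family of combs with the following property. For every $Y\in\cX_\eps$ and $0\neq v\in V_Y$, the family contains a comb, of order $n$ say, all of whose points $w$ satisfy
$$Y_w\in\cX_\eps,\qquad\|v\|_{Y_w}\leq n^\kappa\|v\|_Y,\qquad d(i,w)\leq(2+\kappa)\log n .$$
\end{Corollary}

\begin{proof}
The pairs $(Y,v)$ with $Y\in\cX_\eps$, $v\in V_Y$ and $\|v\|_Y=1$ form a compact set. For each of them, Proposition~\ref{P:comb} with $n$ large gives a comb that satisfies the distance bound and the strict inequalities $\sys(Y_w)>\eps$ and $\|v\|_{Y_w}<n^\kappa$. The same comb then works for all nearby pairs. Take a finite subcover.
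\end{proof}

\section{Heights on a quadratic Teichm\"uller disk}\label{sec:height}

In this section $X\in\cX$ is a surface whose relative periods lie in $K+iK$, where $K$ is real quadratic, and for which the Galois conjugate of $P_X$ is orthogonal to $P_X$. We write $\Gamma=\Gamma(X)$ and $\|\cdot\|_z=\|\cdot\|_{X_z}$, and call $z\in\HH$ {\em thick} if $X_z\in\cX_\eps$. Constants may depend on $X$.

Choose an integer $D\geq1$ such that $\hol$ maps $H_1(M,\Sigma;\Z)$ into $D^{-1}\cO_K^2$. Applying the Galois involution to both coordinates gives a homomorphism
$$\hol':H_1(M,\Sigma;\Z)\to\R^2 .$$
Both $\hol$ and $\hol'$ always refer to $X$, and do not vary with $z$.

On absolute cycles, the two coordinates of $\hol'$ are classes $v_1,v_2\in H^1(M,\R)$ that span the conjugate of $P_X$. They lie in $W_X$, since $W_X$ is defined over $\Q$, and they are orthogonal to $P_X$ by assumption. Thus
\begin{equation}\label{eq:inV}
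v_1,v_2\in V_X .
\end{equation}

Every translation surface has a triangulation by saddle connections with vertex set $\Sigma$, and a triangulation persists on nearby surfaces. By compactness there is $L$ such that every surface in $\cX_\eps$ has diameter at most $L$, and has a triangulation whose edges have length at most $L$ and whose triangles have area at least $1/L$.

\begin{Definition}
The {\em height} $H(z)$ of a thick point $z$ is the maximum of $1$ and of the numbers $|\hol'(e)|$, where $e$ ranges over the saddle connections of length at most $L$ on $X_z$.
\end{Definition}

\begin{Lemma}\label{L:count}
There are constants $p$ and $C_0$ such that, for every $H\geq1$, the thick points of height at most $H$ can be divided into at most $C_0H^p$ classes with the following property. If $z$ and $\tilde z$ are in the same class, then $d(\gamma z,\tilde z)\leq C_0$ for some $\gamma\in\Gamma$.
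\end{Lemma}

\begin{proof}
For each such point $z$ choose a triangulation of $X_z$ as above, and number and orient its edges $e_1,\dots,e_q$. The integer $q$ depends only on the genus and on $|\Sigma|$. Record the combinatorial type of this labeled triangulation, together with the numbers
$$\delta_{jk}=\det\big(\hol(e_j),\hol(e_k)\big)\in D^{-2}\cO_K .$$
Two points are put in the same class if their records agree.

Since $g_z$ preserves determinants, $|\delta_{jk}|\leq L^2$. The Galois conjugate of $\delta_{jk}$ is $\det(\hol'(e_j),\hol'(e_k))$, which has absolute value at most $H^2$. The two embeddings of $K$ realize $D^{-2}\cO_K$ as a lattice in $\R^2$, so there are $O(H^2)$ possible values for each $\delta_{jk}$. Hence there are $O(H^p)$ classes, with $p=2q^2$.

Suppose that $z$ and $\tilde z$ have the same record, with edges $e_j$ and $\tilde e_j$ respectively. Choose two sides $e_k,e_l$ of one triangle, and let $\gamma$ be the linear map that sends $\hol(e_k),\hol(e_l)$ to $\hol(\tilde e_k),\hol(\tilde e_l)$. It has determinant one. A vector is determined by its determinants with the two vectors of a basis, so $\gamma\hol(e_j)=\hol(\tilde e_j)$ for all $j$. The isomorphism between the two triangulations is therefore realized by an affine homeomorphism of $X$ that preserves $\Sigma$ and has derivative $\gamma$. Thus $\gamma\in\Gamma$.

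The matrix $g=g_{\tilde z}\,\gamma\,g_z^{-1}$ carries one triangle with sides at most $L$ and area at least $1/L$ to another. Its norm is therefore bounded in terms of $L$, and so is $d(\gamma z,\tilde z)=d(g\cdot i,i)$.
\end{proof}

The height involves relative periods, while the Hodge norm sees only absolute ones. The next lemma compares the two. Given a thick base point $z_0$, put
$$\mu(z)=\max_{0\neq v\in V_X}\frac{\|v\|_z}{\|v\|_{z_0}} .$$
By \eqref{eq:unimod} the two norms define the same area form on $V_X$. The minimum of the same ratio is thus $1/\mu(z)$, and $\mu(z)\geq1$.

\begin{Lemma}\label{L:chain}
For every thick $z_0$ and every $\Lambda>0$ there is $C>0$ with the following property. If $z_0,z_1,\dots,z_k$ are thick and $d(z_j,z_{j+1})\leq\Lambda$ for all $j$, then
$$H(z_k)\leq C\sum_{j=0}^k\mu(z_j).$$
\end{Lemma}

\begin{proof}
Put $L_1=(1+e^{\Lambda/2})L$. We claim that there is $C_1$ such that $|v(c)|\leq C_1\|v\|_Y$ for all $Y\in\cX_\eps$, all $v\in V_Y$, and all closed paths $c$ of length at most $L_1$ on $Y$. Indeed, the surfaces in a small neighborhood of a given one are $2$-bilipschitz to it, so on that neighborhood such paths represent only finitely many homology classes. The claim follows from compactness and the continuity of the Hodge norm.

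In view of \eqref{eq:inV}, there is thus $C_2$ such that
\begin{equation}\label{eq:closed}
|\hol'(c)|\leq C_2\,\mu(z)
\end{equation}
whenever $z$ is thick and $c$ is a closed path of length at most $L_1$ on $X_z$.

Let $e$ be a saddle connection of length at most $L$ on $X_{z_k}$. For each $j$ let $\alpha_j$ be a shortest path on $X_{z_j}$ from the initial point of $e$ to its final point. Its length on $X_{z_j}$ is at most $L$. Lengths on $X_{z_j}$ and $X_{z_{j+1}}$ differ by a factor of at most $e^{\Lambda/2}$, so $\alpha_{j+1}-\alpha_j$ is a closed path of length at most $L_1$ on $X_{z_j}$. Likewise $e-\alpha_k$ is a closed path of length at most $L_1$ on $X_{z_k}$. By \eqref{eq:closed},
$$|\hol'(e)|\leq|\hol'(\alpha_0)|+C_2\sum_{j=0}^k\mu(z_j).$$
The class of $\alpha_0$ belongs to a finite set that depends only on $z_0$, which proves the lemma.
\end{proof}

\section{The limit set}

We keep the assumptions of Section~\ref{sec:height} for the following proposition.

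\begin{Proposition}\label{P:first}
The group $\Gamma$ is of the first kind, and its critical exponent is at least $1/4$.
\end{Proposition}

\begin{proof}
Let $I\subset\R$ be a nonempty open interval. Applying Lemma~\ref{L:thick} to $X_z$, for some $z$ whose shadow lies in $I$, we find a thick point $z_0=x_0+iy_0$ whose shadow lies in $I$. Let $p$ and $C_0$ be as in Lemma~\ref{L:count}, and fix $0<\kappa<1/(2p)$. Take the finite family of combs given by Corollary~\ref{C:uniform}. Let $n_{\max}$ be the largest of their orders, and let $\Lambda$ bound the distance from $i$ to their points. The constants below do not depend on the parameter $T$.

\step{Step 1. A tree of thick points.} The root is $z_0$. Given a node $z$, choose $v\in V_X$ with $\|v\|_{z_0}=1$ and $\|v\|_z=\mu(z)$. Apply Corollary~\ref{C:uniform} to the pair $(X_z,v)$, and let $n(z)$ be the order of the comb it provides. The children of $z$ are the points $z*w$, with $w$ in this comb. They are thick, and their shadows are disjoint subintervals of the shadow of $z$. In particular every node lies in the box
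$$B=\{x+iy:\ |x-x_0|\leq y_0,\ 0<y\leq y_0\}.$$

Let $\Pi(z)$ be the product of the numbers $n(\cdot)$ over the strict ancestors of $z$. A node $z$ of depth $k$ satisfies
\begin{equation}\label{eq:depth}
k\leq\log_2\Pi(z),\qquad d(z_0,z)\leq(2+\kappa)\log\Pi(z).
\end{equation}

\step{Step 2. Heights grow slowly along the tree.} Let $\tilde z$ be a child of $z$, and let $v$ be the vector chosen at $z$. Complete it to a basis $v,\hat v$ of $V_X$ that is orthonormal for $\|\cdot\|_{z_0}$. Since $v$ maximizes the ratio of the two norms, $\hat v$ minimizes it, so $\|\hat v\|_z=1/\mu(z)\leq1$. The choice of the comb and \eqref{eq:harnack} give
$$\mu(\tilde z)\leq\|v\|_{\tilde z}+\|\hat v\|_{\tilde z}\leq n(z)^\kappa\mu(z)+e^{\Lambda/2}.$$
By induction, a node of depth $k$ satisfies $\mu(z)\leq(1+ke^{\Lambda/2})\,\Pi(z)^\kappa$. Lemma~\ref{L:chain}, applied to the path from the root to $z$, and \eqref{eq:depth} now give
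\begin{equation}\label{eq:height}
H(z)=O\big((k+1)^2\,\Pi(z)^\kappa\big)=O\big(\Pi(z)^{2\kappa}\big).
\end{equation}

\step{Step 3. Producing elements of $\Gamma$.} For $T>1$ let $\cL_T$ be the set of nodes with $\Pi\geq T$ whose parent has $\Pi<T$. Every infinite branch meets $\cL_T$ exactly once. A branch obtained by choosing children uniformly at random passes through $z$ with probability $1/\Pi(z)$. Hence $\sum_{z\in\cL_T}1/\Pi(z)=1$, and so $|\cL_T|\geq T$.

Every $z\in\cL_T$ has $\Pi(z)\leq n_{\max}T$, and thus has height $O(T^{2\kappa})$ by \eqref{eq:height}. Lemma~\ref{L:count} divides $\cL_T$ into $O(T^{2\kappa p})$ classes. One of them has at least $c\,T^{1-2\kappa p}$ elements, with $c>0$. Fix a point $z$ in it. For each $\tilde z$ in the same class there is $\gamma\in\Gamma$ with $d(\gamma z,\tilde z)\leq C_0$.

The points of $\cL_T$ have disjoint shadows, so they are at mutual distance at least $1$. A given $\gamma$ can therefore serve only a bounded number of points $\tilde z$. We conclude that, for some $c_1>0$, at least $c_1T^{1-2\kappa p}$ distinct elements $\gamma\in\Gamma$ satisfy
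\begin{equation}\label{eq:many}
d(\gamma z,\tilde z)\leq C_0\qquad\text{for some }z,\tilde z\in\cL_T .
\end{equation}

\step{Step 4. Conclusion.} Let $B_1$ be the closure in $\HH\cup\partial\HH$ of the hyperbolic $C_0$-neighborhood of $B$. It is compact, and it meets $\partial\HH$ only in the shadow of $z_0$, which lies in $I$. Letting $T\to\infty$ in \eqref{eq:many}, we see that $\gamma B_1\cap B_1\neq\emptyset$ for infinitely many $\gamma\in\Gamma$. A Fuchsian group acts properly discontinuously on the complement of its limit set in $\HH\cup\partial\HH$. So the limit set meets $I$. Since $I$ was arbitrary, $\Gamma$ is of the first kind.

By \eqref{eq:depth}, each $\gamma$ satisfying \eqref{eq:many} has
$$d(z_0,\gamma z_0)\leq d(z_0,\tilde z)+C_0+d(z,z_0)\leq(4+2\kappa)\log T+O(1).$$
The critical exponent is thus at least $(1-2\kappa p)/(4+2\kappa)$. As $p$ does not depend on $\kappa$, we may let $\kappa\to0$.
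\end{proof}

It remains to assemble the main theorem. The implication (a)$\Rightarrow$(c) is the standard argument of Kenyon-Smillie \cite{KS00} and McMullen \cite{McM03a,McM03b}, which we repeat in order to include marked points.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(b)$\Rightarrow$(a). A group of the first kind is non-elementary, and so contains a hyperbolic element.

\medskip

(a)$\Rightarrow$(c). Let $\phi$ be an affine homeomorphism preserving $\Sigma$ whose derivative is hyperbolic. After squaring $\phi$, we may assume that the derivative has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. These are simple eigenvalues of $\phi^*$ on $H^1(M,\R)$ \cite[Theorem 5.3]{McM03a}. On the kernel of $H^1(M,\Sigma;\R)\to H^1(M,\R)$, the map $\phi^*$ has finite order. Put $A=\phi^*+(\phi^*)^{-1}$ and $t=\lambda+\lambda^{-1}$. Then the kernel of $A-t$ on $H^1(M,\Sigma;\R)$ is the plane spanned by ${\rm Re}\,\omega$ and ${\rm Im}\,\omega$.

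This plane therefore has a basis defined over $K=\Q(t)$. In other words, some element of $\GL^+(2,\R)$ moves all the relative periods into $K+iK$.

The Galois conjugates of $P_X$ under the embeddings of $K$ are eigenspaces of $A$ for distinct eigenvalues. They are linearly independent, and they are pairwise orthogonal because $A$ is self-adjoint for the intersection form. They all lie in the complexification of the rational subspace $W_X$ of Theorem~\ref{th:WF}, whose dimension is at most four. Hence $[K:\Q]\leq2$, and (c) holds.

\medskip

(c)$\Rightarrow$(b). The action of $\GL^+(2,\R)$ preserves $\cN$ and conjugates the Veech group, so we may assume that the periods of $X$ lie in $K+iK$.

If $K=\Q$, then $X$ is tiled by squares, with $\Sigma$ contained in the set of their vertices. In this case $\Gamma(X)$ is commensurable with $\SL(2,\Z)$ \cite{GJ00}, so it is of the first kind and has critical exponent $1$.

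If $K$ is quadratic, then $W_X$ contains $P_X$ and its orthogonal conjugate, so $r(\cN)d(\cN)=2$. The area of $X$ belongs to $K$, and applying a diagonal matrix with entries in $K$ makes it equal to one. The surface now satisfies the assumptions of Section~\ref{sec:height}, and Proposition~\ref{P:first} gives both (b) and the bound on the critical exponent.
\end{proof}

\end{document}
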